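\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\fix}{\textup{\textsf{fix}}}

\title{\MakeUppercase{The optimal exponent for untangling almost all drawings of a planar graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A straight-line drawing of a planar graph is untangled by relocating vertices until no crossing remains. Bose et al.\ [\emph{Discrete Comput.\ Geom.}, 2009] proved that $(n/3)^{1/4}$ of the $n$ vertices can always stay fixed. Let $\sigma\ge 4/5$ be the shortness exponent of cubic polyhedral graphs. We prove that, for every planar graph and every set of $n$ points, all but a $2^{-n}$ fraction of the drawings of the graph on these points can be untangled with $\Omega(n^{\sigma/(1+\sigma)})$ vertices fixed. This is $\Omega(n^{4/9})$. We also show that the exponent $\sigma/(1+\sigma)$ is optimal. It is strictly larger than $\sigma/2$, which is the limit of the usual method of applying the Erd\H{o}s--Szekeres Theorem to one free set. The exceptional drawings can still be untangled with $\Omega(n^{\sigma/2})$ vertices fixed. Whether there are any exceptional drawings remains open.
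\end{abstract}

\section{Introduction}\label{sec:intro}

Many problems in geometry ask how much of a given configuration must be changed in order to give it some property. This paper concerns straight-line drawings of planar graphs,\footnote{Graphs are finite and simple. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. Two disjoint vertex sets are \emph{adjacent} if an edge joins them.} where the property is to have no crossings and a change is the relocation of a vertex.

In a \emph{geometric graph}, the vertices are distinct points of the plane and the edges are segments. General position is not assumed. The graph is \emph{crossing-free} if edges meet each other only in common endpoints and no edge passes through a vertex. An \emph{untangling} is a crossing-free straight-line redrawing, and a vertex is \emph{fixed} if it keeps its position. Let $G$ be a planar graph with $n$ vertices and let $P$ be a set of $n$ points. A \emph{placement} of $G$ on $P$ is one of the $n!$ bijections $\pi\colon V(G)\to P$. It determines a geometric graph $G_\pi$, and $\fix(G_\pi)$ denotes the largest number of fixed vertices in an untangling of $G_\pi$.

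Pach and Tardos \cite{PT} asked whether $\fix(G_\pi)$ is always at least a positive power of $n$. Bose, Dujmovi\'c, Hurtado, Langerman, Morin and Wood \cite{Bose} proved that $\fix(G_\pi)\ge (n/3)^{1/4}$. Goaoc et al.\ \cite{Goaoc} improved the constant, and to our knowledge $1/4$ is still the best published exponent. Cano, T\'oth and Urrutia \cite{CTU} constructed examples with $\fix(G_\pi)=O(n^{0.4948})$.

The general lower bounds are obtained as follows. A sequence $(v_1,\dots,v_t)$ of distinct vertices of $G$ is \emph{free} if, for all points $p_1,\dots,p_t$ with increasing $x$-coordinates, some crossing-free straight-line drawing of $G$ has $v_i$ at $p_i$ for every $i$. Subsequences and reversals of free sequences are free. By the Erd\H{o}s--Szekeres Theorem \cite{ES}, a free sequence of length $t$ therefore gives $\fix(G_\pi)\ge\sqrt t$ for every $\pi$.

Ravsky and Verbitsky \cite{RV} found the limit of this method. A graph is \emph{polyhedral} if it is planar and $3$-connected, and its \emph{circumference} $\operatorname{circ}(H)$ is the length of its longest cycle. The \emph{shortness exponent} of the cubic polyhedral graphs $H$ is
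\[
\sigma:=\liminf_{|V(H)|\to\infty}\frac{\log \operatorname{circ}(H)}{\log |V(H)|},
\qquad\text{and}\qquad
\frac45\le\sigma\le\log_{23}22<0.986 .
\]
The lower bound is due to Liu, Yu and Zhang \cite{LYZ}, and the upper bound to Gr\"unbaum and Walther \cite{GW}. Some planar graphs have no free sequence longer than $n^{\sigma+o(1)}$ \cite{RV}, so the method cannot give an exponent above $\sigma/2$. In the other direction, Dujmovi\'c and Morin \cite{DM} used long dual cycles to find free sequences of length $\Omega(n^{0.8}/\Delta^4)$ in planar graphs of maximum degree $\Delta$.

Our main result, proved in Section~\ref{sec:planar}, passes the exponent $\sigma/2$ for every planar graph and every point set, apart from an exponentially small fraction of the placements. Put
\[
\gamma:=\frac{\sigma}{1+\sigma}\ge\frac49 .
\]
We show that the fraction of placements with $\fix(G_\pi)<\varepsilon n^{\gamma}$ is at most $(C\varepsilon)^{n/2}$, where $C$ is an absolute constant (Theorem~\ref{thm:main}). In place of one free sequence, the proof uses $\Omega((n/m)^\sigma)$ disjoint sets of $m$ vertices such that \emph{every} choice of one vertex from each set is free. We find such sets in every planar graph and for every $m$. The case $m=1$ is treated first, in Section~\ref{sec:free}. It gives $\fix(G_\pi)=\Omega(n^{\sigma/2})$ for all placements.

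In Section~\ref{sec:upper} we show that $\gamma$ cannot be increased: for suitable $G$ and $P$, almost every placement has $\fix(G_\pi)\le n^{\gamma+o(1)}$. Thus the exponent for almost all placements is exactly $\gamma$. We do not determine the exponent for the worst placement, which by these results lies between $\sigma/2$ and $\gamma$.

For special classes of graphs and of point sets, see \cite{Cibulka,Kang} and the survey \cite{survey}.

\section{Lower bounds -- useful lemmas}\label{sec:tools}

A \emph{triangulation} is a plane graph on at least three vertices in which every face is bounded by a triangle. We use the following standard facts. A triangulation with at least four vertices is $3$-connected, and its dual is cubic and polyhedral. Contracting an edge of such a triangulation that lies in no separating triangle gives a triangulation. Every separating vertex set of a triangulation contains the vertex set of a cycle. Finally, the open discs bounded by two triangles are nested or disjoint.

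All the geometry needed for the lower bounds is in the next theorem. It combines results of Da Lozzo et al.\ \cite{DaLozzo} and Dujmovi\'c et al.\ \cite{DFGMR} with the scaling lemma of \cite{Bose}. For the ordered form used here, see \cite[Theorem~1]{survey}.

\begin{thm}[\cite{Bose,DaLozzo,DFGMR}]\label{thm:curve}
Let $G$ be embedded in the sphere. Suppose that a simple closed curve meets each edge of $G$, endpoints included, in at most one point. If the curve starts in a face and visits the vertices $v_1,\dots,v_t$ in this order, then $(v_1,\dots,v_t)$ is free.
\end{thm}

\subsection{Sandwiches}

A \emph{sandwich} in a triangulation $T$ is a partition of $V(T)$ into connected sets $A,B,X_1,\dots,X_t$ such that each $X_i$ is adjacent to both $A$ and $B$, and no two of the $X_i$ are adjacent. We call $A$ and $B$ the \emph{sides}, and the $X_i$ the \emph{pieces}. This is a special model of a $K_{2,t}$ minor; rooted minors of this kind are studied in \cite{BM,Fiorini}. If $T'$ is obtained from $T$ by contractions, then the preimage of a sandwich in $T'$ is a sandwich in $T$. A sandwich without pieces is a \emph{bond}, and it \emph{cuts} the edges between its sides. Every cycle in the dual of $T$ determines a bond.

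\begin{lem}\label{lem:sandwich}
The pieces of a sandwich can be numbered $X_1,\dots,X_t$ so that, for all $v_1\in X_1,\dots,v_t\in X_t$,
\begin{enumerate}
\item[(a)] there is a sandwich whose pieces are $\{v_1\},\dots,\{v_t\}$, and
\item[(b)] the sequence $(v_1,\dots,v_t)$ is free.
\end{enumerate}
\end{lem}

\begin{proof}
In $T[A\cup B\cup X_i]$, contract the sides to vertices $a$ and $b$. No single vertex other than $v_i$ meets all paths from $v_i$ to $\{a,b\}$. Indeed, $v_i$ reaches each of $a$ and $b$ through $X_i$, and such a vertex in $X_i$ would be a cutvertex of $T$. By Menger's Theorem there is a path $Q_i$ from $A$ to $B$ through $v_i$ whose inner vertices lie in $X_i$.

Add the vertices of $Q_i$ before $v_i$ to $A$, and those after $v_i$ to $B$. Since $T-v_i$ is connected, the remaining vertices of $X_i\setminus\{v_i\}$ can be added one at a time to a side in which they have a neighbour. Doing this for all $i$ gives the sides $A'\supseteq A$ and $B'\supseteq B$ of a sandwich as in (a).

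Give the value $-1$ to the vertices of $A'$, the value $1$ to those of $B'$, and the value $0$ to each $v_i$. Regard every face as a flat triangle, extend the values linearly, and let $Z$ be the zero set. The sign changes exactly twice around $v_i$, since otherwise a cycle in $A'\cup\{v_i\}$ would separate two vertices of $B'$. Hence $Z$ is a union of disjoint simple closed curves. The positive set and the negative set are both connected, so $Z$ is a single curve. It contains every $v_i$ and meets each edge in at most one point.

It remains to control the order. Contract fixed spanning trees of $T[A]$ and $T[B]$ to two points. The paths $Q_i$ become internally disjoint curves between these points, and so have a cyclic order. The curve $Z$ avoids the two trees and meets $Q_i$ only in $v_i$. It therefore visits the $v_i$ in this cyclic order or its reverse. The cyclic order does not depend on the choice of the $v_i$ and $Q_i$, because the connected set $X_i$ lies in a single region of the complement of the other paths. Number the pieces in this order, start $Z$ in a face between $v_t$ and $v_1$, and apply Theorem~\ref{thm:curve}.
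\end{proof}

Sandwiches can also be used to cut prescribed edges.

\begin{lem}\label{lem:edges}
For every set $F$ of edges of a triangulation there is a vertex set $M$, with $|F|/3\le |M|\le |F|$, that has the following property. If some sandwich has $t$ pieces that meet $M$, then some bond cuts at least $t$ edges of $F$.
\end{lem}

\begin{proof}
Take a rooted spanning tree in each component of the graph formed by $F$, and let $M$ be the set of non-root vertices. A component with $k$ vertices has between $k-1$ and $3(k-1)$ edges, which gives the bounds on $|M|$. By Lemma~\ref{lem:sandwich}(a) we may assume that all pieces are single vertices and that $t$ of them lie in $M$. The parent of each of these $t$ vertices lies in a side. Put the vertex in the other side, and put the remaining pieces in either side.
\end{proof}

\subsection{Long cycles}

The next lemma comes from the familiar construction that substitutes a cubic graph for its own vertices; see \cite{GW}.

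\begin{lem}\label{lem:cycles}
\begin{enumerate}
\item[(a)] For every set $M$ of vertices of a cubic polyhedral graph $H$, some cycle contains at least $|M|^\sigma$ vertices of $M$.
\item[(b)] Fix $s$ with $\sigma<s<1$. For every $b\ge1$ there is a cubic polyhedral graph with between $b$ and $O(b)$ vertices and with circumference $O(b^s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N:=|M|$, and let $a$ be the largest number of vertices of $M$ on a cycle. Any three vertices of a $3$-connected graph lie on a cycle, so we may assume $N\ge4$ and $a\ge3$. Fix $r\in M$ and let $H_1:=H$. Obtain $H_{d+1}$ from $H$ by replacing each vertex of $M\setminus\{r\}$ with a copy of $H_d-r$, attaching its three edges to the three former neighbours of $r$ in a planar way. Each $H_d$ is cubic and polyhedral, and has more than $(N-1)^d$ vertices.

Let $\lambda_d$ be the length of a longest cycle through $r$ in $H_d$. Only three edges leave each copy. Thus a cycle of $H_{d+1}$ that is not contained in a copy meets each copy in at most one path, and
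\[
\lambda_{d+1}\le |V(H)|+(a-1)\lambda_d,\qquad
\operatorname{circ}(H_{d+1})\le\max\{\operatorname{circ}(H_d),\,|V(H)|+a\lambda_d\}.
\]
Hence $\operatorname{circ}(H_d)=O((a-1)^d)$. By the definition of $\sigma$ we have $a\ge1+(N-1)^\sigma\ge N^\sigma$, which is (a).

For (b), choose $H$ with $\operatorname{circ}(H)\le|V(H)|^s$ and take $M=V(H)$. Then $a-1\le(N-1)^s$, and $H_d$ has exactly $(N-1)^d+1$ vertices. Use the first $H_d$ with at least $b$ vertices.
\end{proof}

\subsection{Rings}

A \emph{ring} in a triangulation is a pair $(\Delta,\Delta')$ of distinct triangles such that the disc bounded by $\Delta$ contains $\Delta'$. We call $\Delta$ its \emph{outer} and $\Delta'$ its \emph{inner} triangle. They may share vertices. The \emph{content} of the ring is the set of vertices strictly inside $\Delta$ and strictly outside $\Delta'$.

Rings are \emph{independent} if, for any two of them, either their outer triangles bound disjoint open discs, or one ring lies in the closed disc bounded by the inner triangle of the other. A \emph{stack} is a sequence of rings in which each inner triangle is the next outer triangle. The following lemma replaces each ring by one edge of a smaller triangulation.

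\begin{lem}\label{lem:collapse}
Let $T$ be a triangulation with nonnegative vertex weights $w$. Let $U_1,\dots,U_K$ be the contents of $K$ independent rings that form $q$ stacks. Then there are a triangulation $T'$ and edges $e_1,\dots,e_K$ of $T'$, at most $3q$ of them distinct, with the following property. For every bond of $T'$ there is a sandwich in $T$ such that, whenever the bond cuts $e_j$, the pieces contained in $U_j$ have total weight at least $w(U_j)/3$.
\end{lem}

\begin{proof}
Consider one ring $(\Delta,\Delta')$, with content $U$. By $3$-connectivity there are three disjoint paths $P_1,P_2,P_3$ from $\Delta$ to $\Delta'$, some of which may be single vertices. We choose them to be induced, and call them \emph{tracks}. Their inner vertices lie in $U$. For $i\ne i'$, an \emph{$\{i,i'\}$-part} is a component of $T[U\setminus V(P_i\cup P_{i'})]$ that is adjacent to both $P_i$ and $P_{i'}$. We claim that every $v\in U$ lies in a part.

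Suppose first that $v$ is on no track, and consider the component of $T-V(P_1\cup P_2\cup P_3)$ containing $v$. It lies in $U$. An induced path does not separate $T$, so this component is adjacent to two tracks, and is contained in a part.

Suppose next that $v$ is an inner vertex of a track, say $P_3$. The ends $p,p'$ of $P_3$ are not adjacent. For $i\in\{1,2\}$, the paths $P_i$ and $P_3$ form a cycle with one edge of $\Delta$ and one edge of $\Delta'$. Let $D$ be the disc bounded by this cycle that avoids the remaining track. Its interior vertices lie in $U$. Take the subgraph drawn in $D$ and join a new vertex $z$ to the whole cycle. The result is a triangulation, which $\{z,p,p'\}$ does not separate. Hence $D$ contains a path from $v$ to $P_i$ that avoids $p$ and $p'$. As this holds for both $i$, the vertex $v$ lies in a $\{1,2\}$-part. This proves the claim.

We may therefore number the tracks of each ring so that its $\{1,2\}$-parts carry at least a third of the weight of its content. To \emph{collapse} a ring, delete everything strictly between its triangles and identify the two ends of each track. This glues two triangulations along a face, so the result is a triangulation. By independence, the other rings are not affected. Let $T'$ be obtained by collapsing all the rings. Let $e_j$ be the image of the edge that joins $P_1$ to $P_2$ in the outer triangle of the $j$th ring. All triangles of a stack have the same image, so at most $3q$ of the $e_j$ are distinct.

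Regard a given bond of $T'$ as a colouring with two colours. Give each vertex of $T$ outside $U_1\cup\dots\cup U_K$ the colour of its image. The two ends of each track receive the same colour. If $e_j$ is not cut, give all three tracks of the $j$th ring the colours of their ends. If $e_j$ is cut, do this only for $P_1$ and $P_2$, and declare the $\{1,2\}$-parts to be pieces. They are adjacent to both colours. In this case one of $P_1,P_2$ has the same colour as the ends of $P_3$, and it joins them through edges of $\Delta$ and $\Delta'$.

Thus the ends of every track are joined by a path of their own colour. Every edge of $T'$ is the image of an edge of $T$, so both colour classes are connected. Add each remaining uncoloured component, other than the pieces, to an adjacent colour class. Contents of different rings are not adjacent, so we have the required sandwich.
\end{proof}

To find rings, we use the \emph{triangle tree} of a triangulation $T$ with at least four vertices. Its nodes are the separating triangles and the boundary of the outer face, ordered by inclusion of their discs. The boundary of the outer face is the root, and a \emph{leaf} is a node without children. For $M\subseteq V(T)$, call $T$ \emph{$M$-reduced} if every edge with no end in $M$ lies in a separating triangle.

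\begin{lem}\label{lem:rings}
Let $T$ be an $M$-reduced triangulation with at least four vertices and with weights $w\colon V(T)\to[0,1]$. Suppose that its triangle tree has $\ell$ leaves and that $T[M]$ has $\mu$ edges.
\begin{enumerate}
\item[(a)] Every leaf has a vertex of $M$ strictly inside it, or has all three corners in $M$.
\item[(b)] There are $K$ independent rings, forming at most $2\ell$ stacks, such that each content has weight at least $1$ and
\[
w(V(T))\le 9K+18\ell+\mu+3 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
An edge at a vertex strictly inside a leaf lies in no separating triangle. If the leaf has no vertex of $M$ inside, then all neighbours of such a vertex lie in $M$, so they are the three corners. This proves (a).

Let $\Delta$ be a node with $d$ children. Delete everything strictly outside $\Delta$ or strictly inside a child, obtaining a triangulation $T_\Delta$. Say that $\Delta$ \emph{owns} the vertices and edges of $T_\Delta$ that are not on $\Delta$. Every vertex and edge that is not on the root has exactly one owner. Suppose that $\Delta$ owns $\nu_\Delta$ vertices, and $\mu_\Delta$ edges of $T[M]$.

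Each of the $2\nu_\Delta+2$ faces of $T_\Delta$ has an edge with both ends in $M$ or with no end in $M$. An edge of the second kind lies in a separating triangle of $T$, so it is on $\Delta$ or on a child. Hence $2\nu_\Delta+2\le 2(3d+3+\mu_\Delta)$, that is,
\[
\nu_\Delta\le 3d+2+\mu_\Delta .
\]
At most $2\ell$ nodes have $d\neq1$, and they have at most $2\ell$ children in total. Their terms $3d+2$ therefore sum to at most $10\ell$.

The nodes with $d=1$ form at most $2\ell$ maximal paths in the tree. Go down each path, and end a subpath as soon as the vertices owned by its nodes have weight at least $4$. A subpath with last node $\Delta$ owns weight at most $4+5+\mu_\Delta$. The remainder of each path owns weight less than $4$. If there are $K$ subpaths, then summing these bounds and adding the three vertices of the root gives the stated inequality.

The first node of a subpath and the child of its last node form a ring. Its content includes all but at most three of the vertices owned by the subpath, so it has weight at least $1$. These rings are independent, and those from one path form a stack.
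\end{proof}

\section{Free sequences -- lower bound}\label{sec:free}

We first find a sandwich with many pieces that meet a prescribed set. This gives a bound for all placements, and it is needed for the main result. Since $\sigma<1$, the series $\sum_j j^{-1/\sigma}$ converges. We can therefore fix $\delta>0$ so small that
\begin{equation}\label{eq:delta}
\sum_{j\ge1}\min\{6\delta,\,3j^{-1/\sigma}\}<\frac1{100}.
\end{equation}
In particular, $\delta<1/600$.

\begin{thm}\label{thm:subset}
For every set of $N$ vertices of a triangulation $T$, some sandwich has at least $(\delta N)^\sigma$ pieces that meet the set.
\end{thm}

\begin{proof}
We use induction on $N$. Any vertex $v$ is a piece of some sandwich: split the connected graph $T-v$ into two connected sets, each containing a neighbour of $v$. So assume that $\delta N>1$, and hence $N>600$.

Choose an independent subset $M$ of the given set with $|M|\ge N/5$. As long as possible, contract an edge that has no end in $M$ and lies in no separating triangle. The set $M$ stays independent, and sandwiches lift through contractions. We may therefore assume that $T$ is $M$-reduced. Let $\ell$ be the number of leaves of its triangle tree.

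Suppose first that $\ell\ge\delta N$. By Lemma~\ref{lem:rings}(a), each leaf has a vertex of $M$ inside. Delete the vertices inside the leaves, so that the leaves become $\ell\ge2$ inner faces of a triangulation. By Lemma~\ref{lem:cycles}(a), applied to the dual, there is a bond such that at least $\ell^\sigma$ of these faces have corners in both sides. Now restore the deleted vertices. Each component inside a leaf is adjacent to all three corners, by $3$-connectivity. Make it a piece if the corners meet both sides, and otherwise add it to the side of the corners. At least $\ell^\sigma\ge(\delta N)^\sigma$ pieces meet $M$.

Suppose now that $\ell<\delta N$. Give weight $1$ to the vertices of $M$ and weight $0$ to the others. Lemma~\ref{lem:rings}(b), with $\mu=0$, gives $K$ rings such that $N/5\le 9K+18\delta N+3$. Hence $K\ge N/100$. Let $T'$ and $e_1,\dots,e_K$ be given by Lemma~\ref{lem:collapse}. Let $F_j$ be the set of edges that occur at least $j$ times in this list. Then $\sum_j|F_j|=K$ and $|F_j|\le6\ell<6\delta N$. By \eqref{eq:delta}, some $j$ satisfies $|F_j|\ge3Nj^{-1/\sigma}$.

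Since $|F_j|<N$, the induction hypothesis applies to the vertex set that Lemma~\ref{lem:edges} associates with $F_j$. Thus some bond of $T'$ cuts at least $(\delta|F_j|/3)^\sigma\ge(\delta N)^\sigma/j$ edges of $F_j$. It cuts at least $(\delta N)^\sigma$ entries of the list $e_1,\dots,e_K$. In the sandwich of Lemma~\ref{lem:collapse}, the content of each corresponding ring contains a piece of positive weight, that is, a piece meeting $M$.
\end{proof}

Extend a planar graph to a triangulation, and apply Theorem~\ref{thm:subset} to all its vertices. Lemma~\ref{lem:sandwich} and the Erd\H{o}s--Szekeres Theorem then give the following.

\begin{cor}\label{cor:all}
Every placement $\pi$ of an $n$-vertex planar graph $G$ satisfies $\fix(G_\pi)\ge(\delta n)^{\sigma/2}$.
\end{cor}

\section{Planar graphs -- lower bound}\label{sec:planar}

The square root in Corollary~\ref{cor:all} arises because each position of a free sequence offers only one vertex. We now arrange for each position to offer many. A \emph{$k\times m$ array} in a planar graph is a sequence $(V_1,\dots,V_k)$ of disjoint sets of $m$ vertices such that $(v_1,\dots,v_k)$ is free for all $v_1\in V_1,\dots,v_k\in V_k$. The main theorem follows from two lemmas, which are proved in the subsections below.

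\begin{lem}\label{lem:array}
There is a constant $c\in(0,1]$ with the following property. For every set $Y$ of vertices of a planar graph and every integer $m$ with $1\le m\le|Y|$, the set $Y$ contains a $k\times m$ array with $k\ge c(|Y|/m)^\sigma$.
\end{lem}

\begin{lem}\label{lem:count}
Suppose that an $n$-vertex planar graph $G$ has pairwise disjoint $k\times k$ arrays that together cover at least $n/2$ vertices. Let $P$ be a set of $n$ points, and let $0<t\le k/(8e)$. Then the fraction of placements $\pi$ of $G$ on $P$ with $\fix(G_\pi)<t$ is at most $(8et/k)^{n/2}$.
\end{lem}

\begin{thm}\label{thm:main}
There is a constant $C$ such that, for every $n$-vertex planar graph $G$, every set $P$ of $n$ points and every $\varepsilon>0$, at most a $(C\varepsilon)^{n/2}$ fraction of the placements $\pi$ of $G$ on $P$ satisfy
\[
\fix(G_\pi)<\varepsilon\, n^{\sigma/(1+\sigma)} .
\]
In particular, all but at most a $2^{-n}$ fraction of the placements satisfy $\fix(G_\pi)\ge n^{\gamma}/(4C)\ge n^{4/9}/(4C)$.
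\end{thm}

\begin{proof}
Define $k_0$ by $k_0^{1+\sigma}=c(n/2)^\sigma$. Then $k_0=c_1n^\gamma$ for a constant $c_1>0$. Let $C:=16e/c_1$ and $t:=\varepsilon n^\gamma$. We may assume that $C\varepsilon<1$, so $t<k_0/(16e)$. One vertex can always be kept fixed, so we may also assume that $k_0\ge1$.

Let $k:=\lfloor k_0\rfloor$. Then $k_0/2\le k\le n/2$ and $c(n/(2k))^\sigma\ge k$. By Lemma~\ref{lem:array}, every set of at least $n/2$ vertices contains a $k\times k$ array. Choose disjoint arrays greedily until they cover at least $n/2$ vertices. Since $8et/k\le C\varepsilon<1$, Lemma~\ref{lem:count} gives the result.
\end{proof}

\subsection{One array -- Proof of Lemma~\ref{lem:array}}

Let $N:=|Y|/(2m)$. Any $m$ vertices form a $1\times m$ array. By taking $c$ small, we may therefore assume that $N$ exceeds any given constant; in particular, $N\ge6$. Adding edges, we may also assume that the graph is a triangulation. The main step is to find a sandwich whose pieces $X_1,\dots,X_t$ satisfy
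\begin{equation}\label{eq:mass}
\sum_{i}\min\{|X_i\cap Y|,\,m\}=\Omega(mN^\sigma),
\end{equation}
with an absolute implied constant.

We contract edges. The \emph{mass} of a vertex is the number of elements of $Y$ that it represents, and a vertex is \emph{heavy} if its mass is at least $m$. As long as possible, contract an edge that has no heavy end and lies in no separating triangle. All masses stay below $2m$, so more than six vertices remain. Let $T$ be the final triangulation, let $M$ be its set of heavy vertices, and let $h:=|M|$. Then $T$ is $M$-reduced.

Apply Lemma~\ref{lem:rings}, where the weight of a vertex is its mass divided by $2m$. The total weight is $N$, and $\mu\le3h$. At most $h$ leaves have a heavy vertex inside. By part (a), every other leaf bounds a face of $T[M]$, so $\ell\le3h$. Part (b) now gives $K$ rings with $N\le9K+57h+3$. Since $N\ge6$,
\[
\max\{h,K\}\ge N/132 .
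\]

If $h\ge N/132$, apply Theorem~\ref{thm:subset} to $M$. It gives a sandwich in $T$ with $\Omega(N^\sigma)$ pieces of mass at least $m$. Its preimage satisfies \eqref{eq:mass}.

If $K\ge N/132$, apply Lemma~\ref{lem:collapse} to the rings. As before, let $F_j$ be the set of edges that occur at least $j$ times among $e_1,\dots,e_K$. Put $\zeta:=\sum_{j\ge1}j^{-1/\sigma}$. Since $\sum_j|F_j|=K$, some $j$ satisfies $|F_j|\ge Kj^{-1/\sigma}/\zeta$. By Theorem~\ref{thm:subset} and Lemma~\ref{lem:edges}, some bond cuts at least
\[
j\left(\frac{\delta|F_j|}{3}\right)^{\sigma}\ge\left(\frac{\delta K}{3\zeta}\right)^{\sigma}=\Omega(N^\sigma)
\]
entries of the list. In the resulting sandwich in $T$, the content of each corresponding ring contains pieces of total mass at least $2m/3$. These pieces contribute at least $2m/3$ to the sum in \eqref{eq:mass}. So \eqref{eq:mass} holds in this case too.

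Number the pieces as in Lemma~\ref{lem:sandwich}, and mark $\min\{|X_i\cap Y|,m\}$ vertices of $Y$ in each $X_i$. Scan the pieces in order, and close a group of pieces as soon as it contains at least $m$ marked vertices. Each group has fewer than $2m$ marked vertices, and fewer than $m$ are left over. Since $N$ is large, there are $k=\Omega(N^\sigma)$ groups. Let $V_i$ consist of $m$ marked vertices of the $i$th group. Any choice of one vertex from each $V_i$ uses distinct pieces in increasing order, so it is free by Lemma~\ref{lem:sandwich}(b). \qed

\subsection{Many arrays -- Proof of Lemma~\ref{lem:count}}

Rotate the plane so that the points of $P$ have distinct $x$-coordinates. Divide $P$ from left to right into sets $P_1,\dots,P_k$, each with at most $\lceil n/k\rceil\le2n/k$ points. The \emph{pattern} of an array $(V_1,\dots,V_k)$ under a placement $\pi$ is the set of pairs $(i,j)$ such that $\pi(V_i)$ meets $P_j$.

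Consider the pairs of a pattern that have a given value of $j-i$. For each of them, choose a vertex of $V_i$ that is placed in $P_j$. Ordered by $i$, these vertices form a free sequence, and their $x$-coordinates increase. Hence they can all be kept fixed. There are fewer than $2k$ values of $j-i$. So if $\fix(G_\pi)<t$, then every pattern has at most $2kt$ pairs.

Let $s\ge n/2$ be the number of vertices covered by the arrays. There are $s/k^2$ arrays, so there are at most $2^s$ ways to choose all their patterns. Fix a choice in which every pattern has at most $2kt$ pairs. If the pattern of an array has $r_i$ pairs with first entry $i$, then each vertex of its set $V_i$ has at most $2nr_i/k$ possible positions. The average of $r_1,\dots,r_k$ is at most $2t$. By the inequality of arithmetic and geometric means, the covered vertices can be placed in at most $(4nt/k)^s$ ways. The others can then be placed in $(n-s)!$ ways. Since $n!/(n-s)!\ge(n!)^{s/n}\ge(n/e)^s$, the fraction of placements with $\fix(G_\pi)<t$ is at most
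\[
2^s\left(\frac{4nt}{k}\right)^{s}\frac{(n-s)!}{n!}\le\left(\frac{8et}{k}\right)^{s}\le\left(\frac{8et}{k}\right)^{n/2},
\]
as required. \qed

\section{Planar graphs -- upper bound}\label{sec:upper}

We now show that the exponent in Theorem~\ref{thm:main} is optimal. Like Cano, T\'oth and Urrutia \cite{CTU}, we fill the faces of a triangulation whose dual has only short cycles. Like Pach and Tardos \cite{PT}, we place the vertices at random.

\begin{thm}\label{thm:upper}
For every $\eta>0$ and all sufficiently large $n$, there is an $n$-vertex planar graph $G$ with the following property. If $P$ is a set of $n$ collinear points, then all but an $o(1)$ fraction of the placements $\pi$ of $G$ on $P$ satisfy $\fix(G_\pi)\le n^{\gamma+\eta}$.
\end{thm}

\begin{proof}
Choose $s\in(\sigma,1)$ such that $\beta:=s/(1+s)<\gamma+\eta$, and let $b:=n^{1-\beta}$. Let $H$ be the graph given by Lemma~\ref{lem:cycles}(b), and let $a$ be its circumference. Then $a=O(b^s)=O(n^\beta)$. The dual of $H$ is a triangulation $T$ with at least $b$ faces and $O(b)$ vertices. Insert at most $m:=\lceil n^\beta\rceil$ new vertices in each face of $T$, so as to obtain a triangulation $G$ with exactly $n$ vertices.

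Let $P$ lie on the $x$-axis, and consider an untangling of $G_\pi$. Since $G$ is $3$-connected, its embedding is unique up to reflection and the choice of outer face. So each new vertex lies in the face of $T$ in which it was inserted. Take a horizontal line $L$ slightly above the $x$-axis. We choose it so close to the axis that it passes below every vertex with positive $y$-coordinate, and that each fixed new vertex lies in the same face of $T$ as its vertical projection onto $L$.

The inner faces of $T$ are convex, and so is the disc bounded by its outer face. Hence the faces $f_0,f_1,\dots,f_r=f_0$ of $T$ met by $L$ from left to right form a cycle in $H$, unless $r=0$. In both cases $r\le a$. A fixed vertex of $T$ that is not on the outer face of $T$ has a neighbour in $T$ above the axis, and $L$ crosses the edge between them. So at most $a+3$ vertices of $T$ are fixed.

Let $t:=50\max\{a,m\}$. Call a sequence $(u_1,\dots,u_t)$ of distinct new vertices \emph{admissible} if there are a walk $f_0,\dots,f_r$ in $H$ with $r\le a$, and indices $i_1\le\dots\le i_t$, such that each $u_j$ was inserted in $f_{i_j}$. This notion does not depend on $\pi$. If $t$ new vertices are fixed, then their order from left to right is admissible.

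There are at most $2n\cdot4^a$ walks. For each walk there are at most $2^{t+a}$ choices of indices, and then at most $m^t$ choices of vertices. A given sequence is ordered from left to right in a $1/t!$ fraction of the placements. Hence the fraction of placements in which $t$ new vertices can be fixed is at most
\[
\frac{2n\,4^a\,2^{t+a}\,m^t}{t!}\le 2n\,8^a\left(\frac{2em}{t}\right)^{t}\le 2n\,8^{-t}=o(1).
\]
Every other placement satisfies $\fix(G_\pi)\le t+a+3=O(n^\beta)$, which is at most $n^{\gamma+\eta}$ for large $n$.
\end{proof}

\section{Conclusions}

Theorems~\ref{thm:main} and~\ref{thm:upper} show that, for the worst planar graph and the worst point set, the number of vertices that can be kept fixed in almost every placement is $n^{\sigma/(1+\sigma)+o(1)}$. Finding the numerical value of this exponent is thus the same problem as finding $\sigma$. The known bounds on $\sigma$ put it between $4/9$ and $0.4965$.

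Let $f(n)$ be the minimum of $\fix(G_\pi)$ over all $n$-vertex planar graphs, point sets and placements. Corollary~\ref{cor:all} and Theorem~\ref{thm:upper} give
\[
(\delta n)^{\sigma/2}\le f(n)\le n^{\sigma/(1+\sigma)+o(1)} .
\]
With the estimate $\sigma\le\log_{23}22$, the upper bound does not improve the numerical bound of \cite{CTU}. We could not decide whether $f(n)=n^{\sigma/(1+\sigma)+o(1)}$. Placements chosen uniformly at random will not refute this: by Theorem~\ref{thm:main}, for fixed $\eta>0$ those with $\fix(G_\pi)<n^{\gamma-\eta}$ form at most an $n^{-(\eta/2-o(1))n}$ fraction of all placements.

\end{document}
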